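# A short proof that maximal outer-fan-planar graphs can be recognized in linear time

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

A graph is *outer-fan-planar* if it has a simple drawing with all vertices on the outer face in which the edges crossing any given edge have a common end. It is *maximal* if, in addition, adding any edge gives a graph that is not outer-fan-planar. Maximality is a property of the graph, so a test must account for all of its drawings.

**Theorem.** One can decide in linear time whether a graph $G$ is maximal outer-fan-planar and, if so, construct a straight-line outer-fan-planar drawing on a circle. For such a graph and any $S\subseteq E(G)$, one can also find in linear time such a drawing in which the ends of each edge of $S$ are consecutive, or report that none exists.

**Previous work.** The result is due to Bekos, Cornelsen, Grilli, Hong and Kaufmann. Their preprint [1] states polynomial time in general, and linear time with prescribed outer edges for 3-connected graphs. The journal version [2] gives linear time in general; see also the survey [3]. I know of no other proof. (Their NP-hardness theorem for fan-planarity with a fixed rotation system is a separate result and is not treated here.)

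In [1], the 3-connected case takes ten lemmas and two remarks about long edges, "scissors", consecutive copies of $K_4$, and the deletion and reinsertion of vertices. The general case rests on a list of conditions on the SPQR-tree involving "porous" edges.

**What is new.** This paper gives a simpler proof, organized around one short statement, the sweep lemma (Lemma 1).

- Iterating it describes all drawings of 3-connected outer-fan-planar graphs, maximal or not. Scissors are not needed, nor is any proof that maximality survives the deletion of a vertex. Three lemmas replace the ten.
- One more application shows that a 3-connected piece can interact with the rest of the graph at only eight vertices. Maximality is then tested by rerunning the drawing routine on local modifications of the graph, with no list of forbidden configurations. Section 6 shows that the list in [1] in fact misses a case.

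The price is a large constant in the running time, which I have not optimized.

The reduction to circles, the two kinds of 3-connected pieces, the test for squares of cycles, and the use of triconnected components are ideas from [1]. Lemma 5 below strengthens Lemma 12 there. No result of [1] or [2] is assumed. The only external tool, also used in [1], is the following: the decomposition of a 2-connected graph into triconnected components (cycles, bonds and 3-connected graphs) is unique and can be computed in linear time [4, 5].

## 2. Layouts and the sweep lemma

Graphs are simple and have at least three vertices; smaller graphs are trivial.

A *layout* places the vertices on a circle, with straight edges, so that the edges crossing any crossed edge $e$ have a common end. Such a vertex is an *apex* of $e$. Only the circular order matters, up to reflection.

A layout is an outer-fan-planar drawing. Conversely, given an outer-fan-planar drawing, join a point of the outer face to all vertices by internally disjoint arcs in that face. Tracing around this star gives a simple closed curve through all vertices, with the drawing on one side. Edges whose ends alternate on this curve must cross. So placing the vertices on a circle in the same order creates no new crossing pair, and gives a layout.

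A *chord* is the segment between two vertices, whether or not they are adjacent. It is a *side* if they are consecutive, and a *diagonal* otherwise. A layout is

- *saturated* if no edge can be added to it without moving vertices;
- *prime* if it has at least four vertices and every diagonal is crossed by an edge.

Thus **a graph is maximal if and only if it has a layout and all its layouts are saturated.** Every layout of a 3-connected graph is prime, because the ends of an uncrossed diagonal separate the graph.

Two layouts that share just one edge, a side of both, can be *glued* by putting them on opposite sides of that edge. This creates no crossings.

A triple $(a,b,c)$ of vertices is a *gate* if the circular order, read in one of the two directions, is
$$a,\ I,\ b,\ c,\ J,$$
where $I$ and $J$ are nonempty and no edge joins $I$ to $J$.

**Lemma 1 (sweep lemma).** Let $(a,b,c)$ be a gate of a prime layout, and let $f$ and $\ell$ be the first and last vertices of $I$. Then $N(a)\cap I\subseteq\{f\}$ or $N(c)\cap I\subseteq\{\ell\}$.

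*Proof.* Suppose that $c$ has a neighbor $y\in I\setminus\{\ell\}$. The diagonal $ac$ is crossed, necessarily by an edge $bz$ with $z\in J$. This edge crosses every edge from $c$ to $I$. Hence:

> $(*)$ No edge with both ends in $\{a\}\cup I$ crosses an edge from $c$ to $I$.

The diagonal $yb$ is crossed by an edge with an end $y'\in I$ after $y$. Its other end is not in $J$, and by $(*)$ it is not in $\{a\}\cup I$. So this edge is $cy'$.

Let $w$ be the first vertex of $I$ adjacent to $b$ or $c$. We claim that no edge within $\{a\}\cup I$ has one end before $w$ and the other after $w$. If $wc$ is an edge, this follows from $(*)$. Otherwise $w$ precedes $y$, and $wb$ is an edge. It is crossed by $cy$ and $cy'$, so its apex is $c$, and the claim follows again.

By the claim, the choice of $w$, and the definition of a gate, no edge crosses $aw$. Hence $w=f$. By the claim, $a$ has no later neighbor in $I$. ∎

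## 3. Prime layouts

We define two families of graphs together with their *standard* layouts.

A **ring** is a cycle on $k\ge5$ vertices together with all edges between vertices at distance two, laid out in the order of the cycle. Each of the added edges has the vertex it skips as an apex. A ring is 4-regular and 3-connected, and has $2k$ edges.

A **strip** is built from a triangle with *active triple* $(a,b,c)$ by zero or more steps of this kind:

> Insert a new vertex $v$ between $a$ and $b$ on the circle and join it to $a$, $b$ and $c$. Then make either $(v,b,c)$ or $(a,v,b)$ the active triple.

The active triple $(a,b,c)$ is always consecutive, and edges at $b$ are crossed only by edges at $c$. Indeed, the only new edge with crossings is $vc$, and it crosses only edges at $b$. So each step produces a layout and preserves this invariant, for either choice of triple.

A strip on $k$ vertices has $3k-6$ edges, and is 3-connected if $k\ge4$. If $k\ge5$, it has exactly two vertices of degree three: the first to leave the active triple, and the last to be inserted.

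In a standard layout of either kind, all sides are edges.

**Lemma 2.** Every prime layout extends, by adding edges, to a standard layout of a ring or a strip.

*Proof.* If no edge has at least two vertices on each side, the layout extends to a ring or to the strip $K_4$. So let $e$ be an edge with at least two vertices on each side, and let $e'$ be an edge crossing it.

Let $b$ be an apex of $e$ and $c$ an apex of $e'$. Write $e=ac$ and $e'=bz$, so that $a,b,c,z$ occur in this circular order. An edge crossing $bc$ would cross $e$ or $e'$ while containing neither apex. So $bc$ is uncrossed, and is therefore a side. The order is thus $a,I,b,c,J$, with $I$ and $J$ nonempty by the choice of $e$. An edge from $I$ to $J$ would cross $e$ and avoid $b$. Hence $(a,b,c)$ is a gate.

For any gate with $|I|\ge2$, Lemma 1 says that $(f,b,c)$ or $(a,\ell,b)$ is again a gate, with one vertex fewer in $I$. Repeat this move until $|I|=1$. Reading the circle backwards exchanges $b$ with $c$ and $I$ with $J$, so there is a gate $(a,b,c)$ with $|J|=1$.

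Regard the complete graph on $J\cup\{a,b,c\}$ as a strip with active triple $(a,b,c)$. Sweep again from this gate until $|I|=1$. Each move takes a vertex $v$ out of $I$ and changes the triple exactly as a strip step inserting $v$ does. Insert the last vertex of $I$ by one more step. Whenever a vertex is inserted, its neighbors among the earlier vertices lie in the current gate. So the resulting strip contains every edge of the layout. ∎

A **brick** is a ring, or a strip on $k\ne5$ vertices. (The five-vertex strip is the ring $K_5$ minus an edge.) A brick is *big* if it is not a triangle.

**Lemma 3.** Every brick is maximal, and all its layouts are standard. In linear time one can test whether a graph is a brick and, if so, list its $O(1)$ layouts.

*Proof.* The bricks on at most five vertices are $K_3$, $K_4$ and $K_5$, so consider $k\ge6$ vertices.

Let $P$ be a brick, and take a layout of a graph $P'\supseteq P$ on the same vertices. By Lemma 2 it extends to a standard layout of a brick $Q$. If $P$ is a ring, then so is $Q$, because a strip has a vertex of degree three. Since $2k\le3k-6$, in every case $|E(Q)|\le|E(P)|$. Hence $P=P'=Q$, which proves the first sentence.

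A standard layout is determined by one of $O(1)$ guesses.

- For a ring, check 4-regularity, fix a vertex and guess the next two. Each further vertex is the only unplaced common neighbor of the previous two.
- For a strip, check that exactly two vertices have degree three. Guess which of them leaves the active triple first, and the order $(a,b,c)$ of its neighbors in the resulting triple. As long as at least two vertices are unplaced, exactly one of $a,c$ has just one unplaced neighbor. It is the next to leave the triple, and that neighbor is the next to be inserted. The last vertex goes between $a$ and $b$.

By maintaining the number of unplaced neighbors of each vertex, we follow each guess in linear time. We discard the guess if the construction gets stuck or does not produce the given edge set. ∎

## 4. Finding a layout

A **brick tree** is built from one brick by repeatedly attaching a new brick along an edge that so far lies in only one brick. The shared edges are its *joints*. They link the bricks into a tree. The triconnected components of a brick tree are its bricks, together with a three-edge bond for each joint. In particular, the graph determines its bricks.

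Deleting two vertices from a brick leaves it connected. Hence, for each joint $st$ of a brick tree $G$, the graph $G-\{s,t\}$ has exactly two components, each adjacent to both $s$ and $t$. For a brick $A$ containing $st$, the component disjoint from $A$ is the *branch of $A$ at $st$*.

A *tiling* is a layout of a brick tree in which the two bricks at each joint lie on opposite sides of it. By induction on the number of bricks, the tilings are exactly the layouts obtained by choosing, for each brick, a layout in which its joints are sides, and gluing these together. The joints then cut the polygon spanned by the vertices into convex *cells*, one for each brick.

**Lemma 4.**

(a) Every saturated layout is a tiling of a brick tree.

(b) There is a linear-time procedure $\mathrm{Tile}(G,S)$ that succeeds exactly when $G$ is a brick tree with a tiling in which all edges of $S$ are sides, and then returns such a tiling.

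*Proof.* (a) In a saturated layout, every uncrossed chord is an edge. So the uncrossed diagonals do not cross each other, and they cut the polygon into cells. Every edge lies within a cell. Each cell is a triangle or carries a saturated prime layout, and so is a brick by Lemma 2.

(b) Check that $G$ is 2-connected and compute its triconnected components. Using Lemma 3, check that they are those of a brick tree. Check that $S$ contains no joint. For each brick, select from its list a layout in which its joints and its edges from $S$ are sides, and fail if there is none. Glue the selected layouts by splicing their circular lists. ∎

## 5. Testing maximality

For a brick $A$, let $Z(A)$ consist of the vertices of degree at most three in $A$, together with their neighbors in $A$. Then $|Z(A)|\le8$, and $Z(A)=V(A)$ if $A$ is a triangle.

In a layout of a graph containing $A$, the vertices of $A$ cut the circle into open arcs, the *gaps* of $A$. An edge $xy$ *escapes* from the gap with ends $p,q$ if $x$ lies in that gap, while $y$ lies neither in the gap nor in $\{p,q\}$.

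**Lemma 5.** If $xy$ escapes from the gap $pq$ of a big brick $A$, then $p,q,y\in Z(A)$. In particular, $y\in V(A)$.

*Proof.* The induced layout of $A$ is prime, and its sides are edges by Lemma 3. Since $xy$ crosses $pq$, we may assume that $p$ is an apex of $xy$.

Suppose that $y$ lies in another gap. Then $xy$ crosses the side of $A$ at that gap, so this side contains $p$. Hence $xy$ separates $p$ from the rest of $A$. As $p$ has degree at least three in $A$, the edge $xy$ crosses an edge of $A$ that is a diagonal of $A$. That edge is also crossed by an edge of $A$, which is disjoint from $xy$. This is impossible, so $y\in V(A)$.

An edge of $A$ crossing $py$ would cross $xy$ and avoid $p$. Therefore $py$ is a side of $A$.

Now keep only $A$, the vertex $x$ and the edge $xy$, and add the sides $xp$ and $xq$ as edges. This is a layout of a 3-connected graph. Its order is $q,I,y,p,x$, and $(q,y,p)$ is a gate with $J=\{x\}$. By Lemma 1, one of $q,p$ has at most one neighbor in $I$. Since $A$ has minimum degree at least three, that vertex has degree exactly three in $A$ and is adjacent to the other two of $p,q,y$. ∎

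Call a joint between bricks $A$ and $B$ *loose* if both its ends lie in $Z(A)\cap Z(B)$, and *tight* otherwise. Lemma 5 has two consequences for **every** layout of a brick tree $G$.

**(F1)** *The branch of a big brick $A$ at a joint $st$ lies in a single gap $pq$ of $A$. Moreover, $\{p,q\}=\{s,t\}$ or $p,q,s,t\in Z(A)$.*

Indeed, the branch is connected, and no edge within it can escape from a gap. For the second sentence, apply Lemma 5 to edges from the branch to those of $s,t$ that are not in $\{p,q\}$.

**(F2)** *If $st$ is tight, the two components of $G-\{s,t\}$ lie on opposite sides of $st$, and no edge crossing $st$ can be added to the layout.*

Indeed, let $A$ be a brick at $st$ with $\{s,t\}\not\subseteq Z(A)$. Then $A$ is big. By (F1), the branch at $st$ lies in a gap with ends $s,t$, and no other branch lies in that gap. An edge crossing $st$ would escape from this gap, contrary to Lemma 5.

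Now let $G$ be a brick tree in which no two triangle bricks share a joint. The **window** of a brick $A$ is the union of

- $A$,
- the bricks sharing a loose joint with $A$, and
- the triangle bricks sharing a loose joint with one of those.

A window $W$ is an induced subgraph of $G$. It is itself a brick tree, and all its own joints are loose. Let $Z(W)$ be the union of the sets $Z(B)$ over its bricks $B$. Let $\partial W$ be the set of joints between a brick of $W$ and a brick outside $W$. By construction, if a joint in $\partial W$ is loose, then its outside brick is big.

**Lemma 6.** Let $G$ be a brick tree that has a tiling, and in which no two triangle bricks share a joint. Then $G$ is not maximal if and only if $\mathrm{Tile}(W+F,\partial W)$ succeeds for some window $W$ and some nonempty set $F$ of non-edges with all ends in $Z(W)$.

*Proof.* Suppose the call succeeds. At each joint in $\partial W$, glue on the part of $G$ beyond that joint, laid out as in a tiling of $G$. This gives a layout of $G+F$, so $G$ is not maximal.

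Conversely, let $L$ be a layout of $G$ to which a new edge $xy$ can be added. Write $L|W$ for its restriction to a window $W$.

*Step 1: some $L|W$ is not saturated.* Suppose that all of them are saturated. Each loose joint has both its bricks in a common window, so by Lemma 4(a) they lie on opposite sides of it. The same holds for tight joints by (F2). Thus $L$ is a tiling.

Since bricks are maximal, the segment $xy$ passes through a sequence of at least two cells. The joints it crosses are loose by (F2). Each intermediate cell has $x$ and $y$ in two different gaps, so it is a triangle by Lemma 5. As no two triangles share a joint, there is at most one intermediate cell. Hence $x$ and $y$ both belong to the window $W$ of the second cell. So $xy$ can be added to $L|W$, a contradiction.

Fix a window $W$ for which $L|W$ is not saturated, and saturate it by adding a nonempty set $F$ of edges. By Lemma 4(a), the result is a tiling of $W+F$. Two checks remain.

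*Step 2: every $st\in\partial W$ is a side of $L|W$.* The graph $W-\{s,t\}$ is contained in one component of $G-\{s,t\}$. If $st$ is tight, that component lies on one side of $st$ by (F2). If $st$ is loose, the outside brick is big. The component is a branch of that brick, so by (F1) it again lies on one side of $st$.

*Step 3: if $uv\in F$, then $v\in Z(W)$.* Let $A$ be a brick of $W$ containing $v$. If $A$ is a triangle, we are done, so let $A$ be big. Since $A$ is maximal, $u\notin V(A)$. Thus $u$ lies in the branch of $A$ at a joint of $W$, and this joint is loose. By (F1), the gap of $A$ containing $u$ has both ends in $Z(A)$. Either $v$ is one of these ends, or $uv$ escapes from the gap and Lemma 5 gives $v\in Z(A)$. ∎

**Proof of the Theorem.** The algorithm is as follows.

1. Run $\mathrm{Tile}(G,\emptyset)$, and reject if it fails.
2. Reject if two triangle bricks share a joint.
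3. For every window $W$ and every nonempty set $F$ of non-edges within $Z(W)$, run $\mathrm{Tile}(W+F,\partial W)$. Reject if any call succeeds.
4. Accept, and output the tiling from line 1.

Rejection in line 1 is correct by Lemma 4. In line 2, the two triangles form a quadrilateral in the tiling, and its second diagonal can be added. Lines 3 and 4 are correct by Lemma 6.

A brick has at most $\binom82$ loose joints, and a window extends at most two loose joints from its central brick. So each window contains $O(1)$ bricks, and each brick lies in $O(1)$ windows. It follows that each window has $O(1)$ candidate sets $F$, and that the windows have linear total size. The algorithm therefore runs in linear time.

Finally, every layout of a maximal graph is a tiling by Lemma 4(a). So one further call $\mathrm{Tile}(G,S)$ handles a prescribed set $S$. ∎

## 6. A remark on the characterization in [1]

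This section is not used in the proof. It explains why Lemma 6 replaces Theorem 2 of the preprint [1] instead of reproving it.

Let $A$ be the strip obtained by joining both ends of an edge $uu'$ to all vertices of a path $1\,2\,3\,4$. Attach a triangle $u3x$ along $u3$. Then attach a $K_5$ with new vertices $k_1,k_2,k_3$ along $ux$. The resulting graph is not maximal, since
$$u,\ k_1,\ k_2,\ k_3,\ x,\ 4,\ 3,\ u',\ 2,\ 1$$
is a layout in which the side $x4$ is not an edge.

Nevertheless, the graph satisfies the conditions of that theorem, when the parenthesized clauses of 5(b) and 5(c) are read as simultaneous requirements. By the procedure of Lemma 3, the only layout of $A$ with $u3$ as a side is $u',4,3,u,2,1$. Conditions 1–4 therefore hold. In the terminology of [1], the edges $u3$ and $u2$ are not porous in this layout, the edge $ux$ is not real in the triangle, and $K_5$ has no porous edge. So condition 5 holds as well. Reading the clauses as alternatives does not help: that reading rejects a $K_5$ with one attached triangle, which is maximal by Lemma 6.

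The missed possibility is that a joint, here $u3$, becomes a diagonal of its brick in another layout. Lemma 6 covers this without a separate case. I have not checked whether the statement in the journal version [2] is affected.

## References

[1] M. A. Bekos, S. Cornelsen, L. Grilli, S.-H. Hong, M. Kaufmann. On the recognition of fan-planar and maximal outer-fan-planar graphs. arXiv:1409.0461, 2014.

[2] M. A. Bekos, S. Cornelsen, L. Grilli, S.-H. Hong, M. Kaufmann. On the recognition of fan-planar and maximal outer-fan-planar graphs. *Algorithmica* 79(2):401–427, 2017.

[3] W. Didimo, G. Liotta, F. Montecchiani. A survey on graph drawing beyond planarity. arXiv:1804.07257, 2018.

[4] J. E. Hopcroft, R. E. Tarjan. Dividing a graph into triconnected components. *SIAM J. Comput.* 2(3):135–158, 1973.

[5] C. Gutwenger, P. Mutzel. A linear time implementation of SPQR-trees. *Graph Drawing 2000*, LNCS 1984, 77–90, 2001.
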